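\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[english]{babel}
\usepackage{booktabs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shV}{\mathscr{V}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lieq}{\mathfrak{q}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Ad}{\operatorname{Ad}}
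\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\perf}{{\text{\rm perf}}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Smooth images of abelian varieties]
      {Smooth images of abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Debarre, a complex projective manifold that is a ramified finite image of a simple abelian variety
is a projective space. Hwang--Mok and Demailly--Hwang--Peternell extended this to arbitrary abelian varieties.
We show that these results fail in positive characteristic, even for separable morphisms:
For $p=2$, every smooth quadric of odd dimension is a separable image of a simple abelian variety.
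We then determine, for all $p>0$, which flag varieties are images of abelian varieties.
They are the products of projective spaces, with odd-dimensional quadrics as additional factors for $p=2$.
The classification follows from a rigidity theorem for finite morphisms onto flag varieties that allows
wild ramification and inseparability.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}
\label{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and $Y$ be a smooth projective variety
of dimension $n\geq 1$. We call $Y$ an \emph{image} of an abelian variety $A$ if there is a surjective morphism $u:A\ra Y$,
and a \emph{separable image} if one may choose $u$ finite and generically \'etale.
General projections exhibit $\PP^n$ as a separable image of every $n$-dimensional abelian variety.
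Further examples arise by forming products and \'etale quotients.

For $k=\mathbb{C}$ there is essentially nothing else. Debarre \cite{Debarre 1989} proved that $Y=\PP^n$ whenever $A$ is simple
and $u$ is finite but not \'etale. Hwang and Mok \cite{Hwang; Mok 2001a} treated arbitrary $A$, and showed in particular
that projective spaces are the only Fano manifolds of Picard number one that occur.
Finally, Demailly, Hwang and Peternell \cite{Demailly; Hwang; Peternell 2008} proved that some finite \'etale covering of $Y$
is a product of projective spaces and an abelian variety.
These results are parallel to Lazarsfeld's Theorem on smooth images of $\PP^n$ \cite{Lazarsfeld 1984},
which remains true for $p>0$ provided the morphism is separable (\cite{Kollar 1996}, Chapter V, Section 3).
This leads to two problems in characteristic $p>0$:

\begin{enumerate}
\item Do the theorems of Debarre, Hwang--Mok and Demailly--Hwang--Peternell hold for separable images?
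\item Which flag varieties $G/P$ are images of abelian varieties, with or without separability?
\end{enumerate}

The complex proofs use that the tangent lines of a curve $C\subset A$ span the Lie algebra of the abelian subvariety generated
by $C$, and this is false for $p>0$. The closest results in positive characteristic known to us are due to Kawakami and Totaro
\cite{Kawakami; Totaro 2025}, who studied endomorphisms and images of toric varieties via Bott vanishing.
Their argument rests on trace maps, and needs the degree to be prime to $p$.
We settle both problems, without restrictions on the degree. The answer to the first is negative:

\begin{maintheorem}
(See Thm.\ \ref{counterexample})
Suppose $p=2$, and let $Q$ be the smooth quadric of odd dimension $n\geq 3$.
Then $Q$ is a separable image of every $n$-dimensional abelian variety with $a$-number at least $n-1$.
Some of these abelian varieties are simple.
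\end{maintheorem}

Since $Q$ is a Fano variety of Picard number one, this contradicts all three statements in (i) at once.
It is classical that these quadrics are purely inseparable images of $\PP^n$, and thus inseparable images of abelian varieties.
By Lazarsfeld's Theorem, however, a separable morphism $A\ra Q$ cannot factor over $\PP^n$.
We obtain it by twisting the classical map with an orthogonal bundle on $A$ whose Frobenius pullback is free.

Our second result solves (ii). It shows that among flag varieties the above construction accounts for all deviations from the complex situation:

\begin{maintheorem}
(See Thm.\ \ref{classification})
For a flag variety $Y$ in characteristic $p>0$, the following are equivalent:
\begin{enumerate}
\item $Y$ is an image of an abelian variety.
\item $Y$ is a separable image of an abelian variety.
\item $Y$ is a product in which each factor is a projective space or, if $p=2$, a smooth quadric of odd dimension.
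\end{enumerate}
\end{maintheorem}

For example, in no characteristic does an abelian variety surject onto a quadric of even dimension $n\geq 4$,
or onto a Grassmannian other than projective space.
Composing $u:A\ra Y$ with translations gives a family of morphisms, and the main task is to see that its fibers cannot move.
This has nothing to do with abelian varieties:

\begin{maintheorem}
(See Thm.\ \ref{rigidity})
Let $Y$ be a flag variety of Picard number one in characteristic $p>0$ that is neither a projective space nor,
for $p=2$, a quadric of odd dimension. Let $X$ be a normal projective variety and $u_s:X\ra Y$ be a family of morphisms,
parameterized by a variety, with some finite surjective member $u$. Then $u(x)=u(x')$ implies $u_s(x)=u_s(x')$ for all $s$.
\end{maintheorem}

Over the complex numbers, rigidity results of this type were established by Hwang and Mok \cite{Hwang; Mok 2001b} via analytic continuation.
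From their work we take the idea of testing an infinitesimal deformation against the free quotients of the tangent sheaf on lines.
We replace analytic continuation by a decomposition of power series under a contracting $\GG_m$-action.
For $p>0$ a non-constant family may be trivial to first order, so we also have to control deformations of all higher orders.
This is done on the perfect closures, using global $F$-regularity.

One question is left open: We do not know whether (i) also fails for some $p\geq 3$.
By the second theorem, a counterexample could not be a flag variety.

The text has five sections. Section \ref{Generalities} provides the required facts on abelian varieties and perfect closures.
The separable morphisms onto quadrics are constructed in Section \ref{Quadrics}.
Section \ref{Lines} contains a computation with root systems, which singles out projective spaces and odd-dimensional quadrics in characteristic two.
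From this we deduce the rigidity theorem in Section \ref{Rigidity}, and the classification in Section \ref{Classification}.

%===========================================================
\section{Generalities}
\label{Generalities}

From now on $k$ is algebraically closed of characteristic $p>0$. A \emph{variety} is an integral separated $k$-scheme of finite type,
and points are understood to be closed. We write $F$ for the absolute Frobenius map, and $\Theta_Y$ for the tangent sheaf of a smooth variety.

We begin with \emph{abelian varieties}. The following well-known fact reduces our questions to finite morphisms:

\begin{lemma}
\label{finite factorization}
Let $u:A\ra Y$ be a morphism from an abelian variety to a projective variety. Then there is an abelian subvariety $N\subset A$
such that $u$ factors over a finite morphism $A/N\ra Y$.
\end{lemma}

\proof
Let $\shL$ be the pullback of a very ample sheaf, $K(\shL)\subset A$ be the group of translations fixing its isomorphism class,
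and $N=K(\shL)^0_\red$. On each coset of $N$ the sheaf $\shL$ is numerically trivial. So $u$ contracts these cosets, and factors over $A/N$.
The resulting sheaf $\shL'$ on $A/N$ has a non-zero section, and $K(\shL')$ is finite because its preimage lies in $K(\shL)$.
Hence $\shL'$ is ample (\cite{Mumford 1970}, Section 6, Application 1), and $A/N\ra Y$ is finite.
\qed

\medskip
Let $A$ be an abelian variety of dimension $n$, with contravariant Dieudonn\'e module $M$. Its \emph{$a$-number} is
$a(A)=\dim_kM/(FM+VM)$. By \cite{Oda 1969}, Section 5, we have $M/pM=H^1_{\text{\rm dR}}(A)$, the subspace $VM/pM$ is
$H^0(A,\Omega^1_A)$, and $V$ induces the Cartier operator on it. The kernel of $V$ on $M/pM$ is $FM/pM$.
Both subspaces have dimension $n$, so their intersection has dimension $a(A)$.
In other words, $a(A)$ is the dimension of the space of global one-forms that are \emph{locally exact}.

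\begin{lemma}
\label{simple example}
For each odd $n=2m+1\geq 3$ there is a simple abelian variety $A$ of dimension $n$ with $a(A)=n-1$.
\end{lemma}

\proof
A root $\pi$ of $T^2+p^mT+p^n$ is a Weil number for the field $\FF_{p^n}$. The prime $p$ splits in the imaginary quadratic field $\QQ(\pi)$,
and the two valuations of $\pi$ are $m$ and $m+1$. Both are prime to $n$. By Honda--Tate theory \cite{Tate 1971},
we obtain an $n$-dimensional abelian variety over $k$ with slopes $m/n$ and $(m+1)/n$, each of multiplicity $n$.
It is simple: The slopes of a non-zero abelian subvariety are symmetric, hence include both values, and their multiplicities are divisible by $n$.

Let $M'$ be the free module over the Witt vectors with basis $e_0,\ldots,e_{n-1}$. Set $e_{i+n}=pe_i$, and define
$Fe_i=e_{i+m}$ and $Ve_i=e_{i+m+1}$. Define $M''$ in the same way, with $m$ and $m+1$ interchanged.
Then $M=M'\oplus M''$ has the above slopes, so it is the Dieudonn\'e module of some $A$ in our isogeny class.
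For each summand, the images of $e_0,\ldots,e_{m-1}$ form a basis modulo the images of $F$ and $V$. Thus $a(A)=2m$.
\qed

\medskip
Our next topic is the \emph{perfect closure} $X^\perf$ of a variety $X$. It is the inverse limit of
$X\stackrel{F}{\leftarrow}X\stackrel{F}{\leftarrow}\ldots$, regarded as a $k$-scheme via the projection onto the first term.
Every point of $X$ lifts uniquely to a $k$-valued point of $X^\perf$. For a locally free sheaf $\shE$ on $X$,
we denote the pullback to $X^\perf$ by the same symbol. Since the transition maps are affine, we have
\begin{equation}
\label{cohomology perfection}
H^i(X^\perf,\shE)=\varinjlim_e H^i(X,F^{e*}\shE).
\end{equation}

A smooth projective variety $Y$ is \emph{globally $F$-regular} if for each effective divisor $D$ the map
$\O_Y\ra F^e_*\O_Y(D)$ has a retraction for some $e\geq 1$. The splitting in the next proof is well-known, compare \cite{Bhatt 2012}.

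\begin{lemma}
\label{injectivity}
Suppose $Y$ is globally $F$-regular, and let $u:X\ra Y$ be a finite surjection of varieties. For all locally free sheaves $\shE$ on $Y$
and all $i\geq 0$, the map $H^i(Y^\perf,\shE)\ra H^i(X^\perf,u^*\shE)$ is injective.
\end{lemma}

\proof
Choose a linear retraction for $k(Y)\subset k(X)$. For some effective divisor $D$, it defines a map $u_*\O_X\ra\O_Y(D)$ sending $1$ to $1$.
For suitable $e$ we get a composition
$$
u_*\O_X\lra F^e_*u_*\O_X\lra F^e_*\O_Y(D)\lra\O_Y,
$$
which is a retraction for $\O_Y\ra u_*\O_X$. By the projection formula, the maps
$H^i(Y,F^{j*}\shE)\ra H^i(X,u^*F^{j*}\shE)$ are injective for all $j\geq 0$. Now use \eqref{cohomology perfection}.
\qed

\medskip
These groups govern whether the fibers of a morphism can move:

\begin{proposition}
\label{rigidity criterion}
Let $X,Y,S$ be varieties, with $Y$ smooth, and $f:X\times S\ra Y$ be a morphism. Fix $s_0\in S$, and set $u=f(-,s_0)$. Suppose that
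$$
H^i(Y^\perf,\Theta_Y)\lra H^i(X^\perf,u^*\Theta_Y)
$$
is surjective for $i=0$ and injective for $i=1$. Then $u(x)=u(x')$ implies $f(x,s)=f(x',s)$ for all $s\in S$.
\end{proposition}

\proof
Write $R_j=\O_{S,s_0}/\maxid^{j+1}$, and let $f_j:X^\perf\otimes R_j\ra Y$ be the morphism induced by $f$.
We construct by induction $k$-morphisms
$$
\varphi_j:Y^\perf\otimes R_j\lra Y\quad\text{with}\quad f_j=\varphi_j\circ(u^\perf\otimes R_j),
$$
starting with the projection $\varphi_0:Y^\perf\ra Y$. Suppose $\varphi_{j-1}$ is given, and set $I=\maxid^j/\maxid^{j+1}$.
As $Y$ is smooth, the local extensions of $\varphi_{j-1}$ form a torsor under $\varphi_0^*\Theta_Y\otimes_kI$
(\cite{SGA 1}, Expos\'e III, Section 5). Its class lies in $H^1(Y^\perf,\Theta_Y)\otimes_kI$.
The pullback to $X^\perf$ is the torsor of local extensions of $f_{j-1}$, which has the global section $f_j$.
By the assumption for $i=1$, there is a global extension $\varphi$ of $\varphi_{j-1}$.
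Then $f_j$ and $\varphi\circ(u^\perf\otimes R_j)$ differ by an element of $H^0(X^\perf,u^*\Theta_Y)\otimes_kI$.
By the assumption for $i=0$ this element comes from $Y^\perf$, and we use it to modify $\varphi$ into the required $\varphi_j$.

Now suppose $u(x)=u(x')$. The lifts of these points to $X^\perf$ have the same image in $Y^\perf$.
So the two morphisms $f(x,-)$ and $f(x',-)$ coincide on $\Spec(R_j)$ for all $j\geq 0$.
Since $S$ is integral and $Y$ is separated, they are equal.
\qed

%===========================================================
\section{Quadrics in characteristic two}
\label{Quadrics}

In this section $p=2$, and $n=2m+1\geq 3$ is odd. For a vector $t=(t_1,\ldots,t_r)$ with entries in a $k$-algebra,
we write $t^{(2)}=(t_1^2,\ldots,t_r^2)$. Consider the quadratic form in $2m$ variables and its polarization
$$
q(t)=\sum_{i=1}^m t_it_{m+i}\quadand b(t,t')=q(t+t')-q(t)-q(t').
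$$
Vectors with $n+1=1+2m+1$ entries are written as $(x,y,z)$, where $y$ has $2m$ entries. Put $h(x,y,z)=xz+q(y)$.
The smooth quadric of dimension $n$ is
$$
Q:\quad h(x,y,z)=w^2
$$
inside $\PP^{n+1}$. Its open set $x\neq 0$ is an affine space, with coordinates $y/x$ and $w/x$. Since $h(v^{(2)})=h(v)^2$, we have a morphism
\begin{equation}
\label{classical map}
\PP^n\lra Q,\quad v\longmapsto (v^{(2)},h(v)).
\end{equation}
It is finite and bijective, and its differential has rank one. The next result supplies the remaining $n-1$ directions by a twist:

\begin{proposition}
\label{construction}
Let $X$ be a smooth projective variety of dimension $n$. Suppose there are locally exact forms
$\omega_1,\ldots,\omega_{n-1}\in H^0(X,\Omega^1_X)$ that are linearly independent at some point $x_0\in X$.
Then there is a finite surjective morphism $u:X\ra Q$ that is \'etale at $x_0$.
\end{proposition}

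\proof
For a vector $t$ with $2m$ entries, consider the Eichler transformation
$$
\rho(t):\quad (x,y,z)\longmapsto \bigl(x,\; y+xt,\; z+b(t,y)+xq(t)\bigr).
$$
From $q(t+t')=q(t)+q(t')+b(t,t')$ we get $\rho(t+t')=\rho(t)\rho(t')$. Applying $\rho(t)$ changes the value of $h$
by $2xb(t,y)+2x^2q(t)=0$, so $h$ is invariant. The formula has coefficients in $\FF_2$, whence
$(\rho(t)v)^{(2)}=\rho(t^{(2)})v^{(2)}$.

Choose an open covering $X=\bigcup U_\lambda$ and vectors $t_\lambda\in\Gamma(U_\lambda,\O_X)^{2m}$ with
$dt_\lambda=(\omega_1,\ldots,\omega_{2m})$. On a smooth variety, the functions with zero differential are the squares.
So on the overlaps we may write
$$
t_\mu-t_\lambda=\tau_{\lambda\mu}^{(2)}.
$$
Squaring is additive and injective, hence the $\tau_{\lambda\mu}$ form a cocycle. Let $\shV$ be the locally free sheaf of rank $n+1$
with transition matrices $\rho(\tau_{\lambda\mu})$.

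Let $\shL$ be an ample invertible sheaf and $v\in H^0(X,\shV\otimes\shL)$. This section is a collection of vectors
$v_\lambda\in\Gamma(U_\lambda,\shL)^{n+1}$ with $v_\mu=\rho(\tau_{\lambda\mu})v_\lambda$. Using $p=2$, we compute
$$
\rho(t_\mu)v_\mu^{(2)}=\rho(t_\mu)\rho(t_\mu-t_\lambda)v_\lambda^{(2)}=\rho(t_\lambda)v_\lambda^{(2)}
\quadand h(v_\mu)=h(v_\lambda).
$$
Therefore the local expressions
$$
(x,y,z)=\rho(t_\lambda)v_\lambda^{(2)}\quadand w=h(v_\lambda)
$$
define $n+2$ global sections of $\shL^{\otimes 2}$. They satisfy $h(x,y,z)=h(v_\lambda^{(2)})=w^2$.
Suppose $v$ has no zeros. Then these sections have no common zero, and define a morphism $u:X\ra Q$ with
$u^*\O_Q(1)=\shL^{\otimes 2}$. It is finite because $\shL$ is ample, and surjective because $\dim(X)=\dim(Q)$.

To compute the differential, choose $\lambda$ with $x_0\in U_\lambda$, trivialize $\shL$ near $x_0$, and write $v_\lambda=(a,e,c)$.
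If $a(x_0)\neq 0$, then near $x_0$ the morphism is given by
$$
y/x=t_\lambda+(e/a)^{(2)}\quadand w/x=c/a+q(e/a).
$$
The entries of $y/x$ have differentials $\omega_1,\ldots,\omega_{n-1}$. So $u$ is \'etale at $x_0$ provided that
\begin{equation}
\label{jet condition}
a(x_0)\neq 0\quadand \omega_1\wedge\ldots\wedge\omega_{n-1}\wedge d\bigl(c/a+q(e/a)\bigr)\neq 0\quad\text{at $x_0$}.
\end{equation}
This is an open condition on the image of $v$ in $\shV\otimes\shL\otimes\O_{X,x_0}/\maxid^2$.
It holds for $a=1$ and $e=0$ and suitable $c\in\maxid/\maxid^2$.

Now choose $\shL$ so ample that the global sections generate $\shV\otimes\shL$, and surject onto $\shV\otimes\shL\otimes\O_{X,x_0}/\maxid^2$.
Then a general section satisfies \eqref{jet condition}. The sections vanishing at a given point form a subspace of codimension $n+1>\dim(X)$,
so a general section also has no zeros.
\qed

\medskip
This gives the counterexamples announced in the introduction:

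\begin{theorem}
\label{counterexample}
Suppose $p=2$. The smooth quadric $Q$ of odd dimension $n\geq 3$ is a separable image of every
$n$-dimensional abelian variety $A$ with $a(A)\geq n-1$. In particular, it is a separable image of a simple abelian variety.
\end{theorem}

\proof
There are $n-1$ linearly independent global one-forms on $A$ that are locally exact. Since $\Omega^1_A$ is free, they are
linearly independent at every point, and Proposition \ref{construction} applies.
The second statement follows with Lemma \ref{simple example}.
\qed

\medskip
Note that $Q$ has Picard group generated by $\O_Q(1)$, and dualizing sheaf $\O_Q(-n)$.
So it is not isomorphic to $\PP^n$, and $u:A\ra Q$ is not \'etale. By \eqref{classical map} it is also simply connected.
Hence the conclusions of \cite{Debarre 1989}, \cite{Hwang; Mok 2001a} and \cite{Demailly; Hwang; Peternell 2008} all fail for $u$.

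%===========================================================
\section{Lines on flag varieties}
\label{Lines}

By a \emph{flag variety} we mean a quotient $Y=G/P$ of positive dimension, where $G$ is a semisimple group and $P$ is a smooth parabolic subgroup.
In this section and the next, $Y$ has Picard number one. The following terminology is convenient:

\begin{definition}
\label{flexible}
A flag variety of Picard number one is called \emph{flexible} if it is a projective space, or if $p=2$ and it is
a smooth quadric of odd dimension.
\end{definition}

We may take $G$ almost simple and $P$ maximal. Fix a maximal torus and a Borel subgroup $T\subset B\subset P$,
and declare the roots of $B$ to be negative. Then $P$ corresponds to a simple root $\alpha$, and its Levi subgroup $L\supset T$
has the remaining simple roots. For a root $\gamma$, let $c(\gamma)$ be the coefficient of $\alpha$ in $\gamma$.
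We number the simple roots as in \cite{Bourbaki 1968}. The pairs $(B_r,\alpha_r)$, $(C_r,\alpha_1)$ and $(G_2,\alpha_1)$
define the same varieties as $(D_{r+1},\alpha_{r+1})$, $(A_{2r-1},\alpha_1)$ and $(B_3,\alpha_1)$, respectively \cite{Demazure 1977}.
So we may and do assume
\begin{equation}
\label{excluded pairs}
(G,\alpha)\neq (B_r,\alpha_r),\ (C_r,\alpha_1),\ (G_2,\alpha_1).
\end{equation}

Write $\lieg=\Lie(G)$, and $\liep_y\subset\lieg$ for the Lie algebra of the stabilizer of $y\in Y$.
The tangent space at $y$ is $\lieg/\liep_y$. At the base point $o\in Y$, its weights are the roots $\gamma$ with $c(\gamma)\geq 1$.

Let $G_\alpha\subset G$ be the subgroup generated by the root groups for $\pm\alpha$. The orbit $C_0=G_\alpha\cdot o$
is isomorphic to $\PP^1$, and stable under $B$. Its translates $C=gC_0$ will be called \emph{lines}.
Since $G_\alpha$ acts transitively on $C_0$, the lines through $o$ form a single $P$-orbit.
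This is also an $L$-orbit, because the unipotent radical of $P$ lies in $B$. For a line $C$ we set
$$
\lieq_C=\sum_{y\in C}\liep_y\subset\lieg.
$$
The projections $\lieg/\liep_y\ra\lieg/\lieq_C$ define a surjection onto a free sheaf
\begin{equation}
\label{free quotient}
\Theta_Y|C\lra(\lieg/\lieq_C)\otimes_k\O_C.
\end{equation}
Except in the flexible cases, these quotients detect all tangent vectors:

\begin{proposition}
\label{detection}
Suppose $Y$ is not flexible. For each $y\in Y$ we have $\bigcap_{C\ni y}\lieq_C=\liep_y$, where the intersection runs over the lines through $y$.
\end{proposition}

\proof
We may assume $y=o$. The quotient $\lien=(\bigcap\lieq_C)/\liep_o$ is a $P$-submodule of $\lieg/\liep_o$. Suppose it is non-zero.
Its set of weights is stable under the Weyl group of $L$. So there is a weight $\gamma$ of $\lien$ with
\begin{equation}
\label{levi dominant}
\langle\gamma,\beta^\vee\rangle\geq 0\quad\text{for all simple roots $\beta\neq\alpha$.}
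\end{equation}
We determine all possibilities for such $\gamma$. If $\gamma=\alpha$, then \eqref{levi dominant} forces $G$ to have rank one,
and $Y=\PP^1$ is flexible. Thus $\gamma\neq\alpha$.

The subspace $\lieq_{C_0}$ is the $G_\alpha$-submodule generated by $\liep_o$, and has $\gamma$ as a weight.
Hence $\gamma-j\alpha$ is a weight of $\liep_o$ for some integer $j$. It involves a simple root other than $\alpha$ with positive coefficient,
so it is a positive root of $L$, and $j=c(\gamma)$. Writing $c=c(\gamma)\geq 1$, we see that the $\alpha$-string through $\gamma$ takes the form
$$
\gamma-c\alpha,\ldots,\gamma,\ldots,\gamma+d\alpha,\qquad\text{with}\quad\langle\gamma,\alpha^\vee\rangle=c-d.
$$
Strings with four members occur only for $(G_2,\alpha_1)$, so $c+d\leq 2$. It follows that $c-d\geq 0$.
Together with \eqref{levi dominant} this shows that $\gamma$ is dominant, so it is the highest root or the highest short root.

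Suppose $d=1$. Then $c=1$, the roots $\gamma$ and $\alpha$ are orthogonal, and $\gamma\pm\alpha$ are longer roots.
So $\alpha$ is a short simple root that appears with coefficient one in the highest short root.
By the tables in \cite{Bourbaki 1968} this happens only for $(B_r,\alpha_r)$ and $(C_r,\alpha_1)$, in contradiction to \eqref{excluded pairs}.

We thus have $d=0$, and $\langle\gamma,\alpha^\vee\rangle=c(\gamma)\geq 1$. The same tables express the dominant roots
in terms of the fundamental weights $\varpi_i$, as follows. The last row gives the coefficient in $\gamma$ of the simple roots $\alpha_i$
with $\langle\gamma,\alpha_i^\vee\rangle\neq 0$, and $r\geq 2$.
$$
\begin{array}{lcccc}
\toprule
\text{dominant root} & A_r & B_r\text{, short} & C_r\text{, long} & \text{all others}\\
\midrule
\gamma & \varpi_1+\varpi_r & \varpi_1 & 2\varpi_1 & \text{some }\varpi_i\\
\text{coefficient} & 1 & 1 & 2 & 2\\
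\bottomrule
\end{array}
$$
In the last column the equation $\langle\gamma,\alpha^\vee\rangle=c(\gamma)$ fails. The first gives a projective space,
and the third is excluded by \eqref{excluded pairs}.
So $(G,\alpha)=(B_r,\alpha_1)$, and the highest short root is the only weight of $\lien$ satisfying \eqref{levi dominant}.

Now $Y$ is the quadric of dimension $2r-1$, so $p\neq 2$ by assumption. The derived group of $L$ acts on $\lieg/\liep_o$ via
the standard representation of $\SO_{2r-1}$, which is irreducible for $p\neq 2$. Hence $\lien=\lieg/\liep_o$.
But then the highest root is a weight of $\lien$ satisfying \eqref{levi dominant}, contradiction.
\qed

%===========================================================
\section{Rigidity}
\label{Rigidity}

We keep the notation of the preceding section. Our goal here is:

\begin{theorem}
\label{rigidity}
Let $Y$ be a flag variety of Picard number one that is not flexible, $X$ be a normal projective variety, $S$ be a variety,
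and $f:X\times S\ra Y$ be a morphism. Suppose $u=f(-,s_0)$ is finite and surjective for some $s_0\in S$.
Then $u(x)=u(x')$ implies $f(x,s)=f(x',s)$ for all $s\in S$.
\end{theorem}

We shall deduce this from Proposition \ref{rigidity criterion}. The essential point is that multi-valued vector fields on $Y$
are single-valued, up to purely inseparable extensions:

\begin{proposition}
\label{single-valued}
Suppose $Y$ is not flexible, and let $u:X\ra Y$ be a finite surjection from a normal variety. Then the map
$H^0(Y^\perf,\Theta_Y)\ra H^0(X^\perf,u^*\Theta_Y)$ is surjective.
\end{proposition}

\proof
By \eqref{cohomology perfection}, an element of the target is represented by some
$$
\eta\in H^0(X,u^*\shE),\quad\text{where}\quad\shE=F^{e*}\Theta_Y,
$$
and we are free to increase $e$. For a vector space $W$, write $W^{[e]}=W\otimes_{k,F^e}k$.
The sheaf $\shE$ is $G$-linearized, with fibers $(\lieg/\liep_y)^{[e]}$. For each line $C$, the map \eqref{free quotient} induces
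\begin{equation}
\label{twisted quotient}
\shE|C\lra(\lieg/\lieq_C)^{[e]}\otimes_k\O_C.
\end{equation}
The argument has four steps.

\medskip\noindent
\textbf{Step 1:} \emph{Expansion of $\eta$ into homogeneous components.}
Let $X'$ be the normalization of $Y$ in the separable closure of $k(Y)$ inside $k(X)$. For large $j$, the $p^j$-th power of each local function on $X$
belongs to $\O_{X'}$. So after increasing $e$, the section $\eta$ comes from $X'$. Replacing $X$ by $X'$, we may assume that $u$ is generically \'etale.
Composing with an element of $G$, we may further assume that $u$ is \'etale at a point $x_0$ over $o$.
Then $\eta$ defines an element $\hat\eta$ in the completed stalk of $\shE$ at $o$.

Let $U\subset G$ be the unipotent subgroup whose roots are the $\gamma$ with $c(\gamma)\geq 1$. It is normalized by $L$,
and maps isomorphically onto the open cell $Y^0=U\cdot o$, whose complement is a prime divisor $D$.
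Choose a cocharacter $\lambda:\GG_m\ra T$ that is positive on $\alpha$ and zero on the other simple roots.
It centralizes $L$, and defines a grading on $\Gamma(Y^0,\O_Y)$, which becomes a polynomial ring with generators of positive degree.
The finitely generated module $\Gamma(Y^0,\shE)=\bigoplus M_d$ is graded accordingly, and its completion at $o$ is $\prod M_d$. We write
$$
\hat\eta=\sum_d\eta_d,\qquad\eta_d\in M_d.
$$

\medskip\noindent
\textbf{Step 2:} \emph{For each line $C$ meeting $Y^0$, the image of $\eta_d$ under \eqref{twisted quotient} is constant.}
Such a line takes the form $C=ghC_0$ with $g\in U$ and $h\in L$. We fix $h$, and let $g$ vary. Consider the morphism
$$
\pi:U\times C_0\lra Y,\quad(g,y)\longmapsto ghy.
$$
Set $W=(\lieg/\lieq_{C_0})^{[e]}$. The linear maps $\Ad(gh)^{-1}:\lieg/\liep_{ghy}\ra\lieg/\liep_y$, followed by the projections onto $\lieg/\lieq_{C_0}$,
induce a homomorphism
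$$
\kappa:\pi^*\shE\lra W\otimes_k\O_{U\times C_0}.
$$
Its restriction to $\{g\}\times C_0$ is \eqref{twisted quotient} for the line $ghC_0$, up to a constant isomorphism of the target.
Let $\GG_m$ act via $\lambda$, by conjugation on $U$ and in the natural way on $C_0$ and $W$.
Both $\pi$ and $\kappa$ are equivariant, because $\lambda$ commutes with $h$.

The root group for $\alpha$ identifies $C_0\cap Y^0$ with $\Spec k[t]$, where $t$ is homogeneous of positive degree,
and $\pi$ maps $U\times\Spec k[t]$ into $Y^0$. Write $R=\Gamma(U,\O_U)$, and $\hat R$ for its completion at the neutral element.
Then $\kappa\circ\pi^*$ gives a graded map $\bigoplus M_d\ra W\otimes R[t]$, and its completion
$$
\hat\kappa:\prod M_d\lra W\otimes\hat R[[t]].
$$
We claim that $\hat\kappa(\hat\eta)$ does not involve $t$. To see this, form $Z=(U\times C_0)\times_YX$.
Pulling back $\eta$ and applying $\kappa$, we get an element of $W\otimes\Gamma(Z,\O_Z)$.
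The projection $Z\ra U\times C_0$ is \'etale at the point $(1,o,x_0)$, and the expansion of our element there is $\hat\kappa(\hat\eta)$.
As $Z\ra U$ is proper, the ring $\Gamma(Z,\O_Z)$ is finite over $R$.
So each coordinate $\phi\in\hat R[[t]]$ of $\hat\kappa(\hat\eta)$ is integral over $\hat R$, and the same holds for $\phi-\phi|_{t=0}$.
But a non-zero power series without constant term is transcendental over the integral domain $\hat R$. Thus $\phi\in\hat R$, as claimed.

The $\hat\kappa(\eta_d)$ are the homogeneous components of $\hat\kappa(\hat\eta)$. So they do not involve $t$ either, which is the assertion of this step.

\medskip\noindent
\textbf{Step 3:} \emph{Each $\eta_d$ extends to a global section of $\shE$.}
We first check that through a general point of $D$ there passes a line not contained in $D$.
The points $y\in D$ for which all lines through $y$ lie in $D$ form a closed set. If it were all of $D$, the preimage of $D$ in $G$
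would be stable under right multiplication by $P$ and by $G_\alpha$. This is impossible, because these subgroups generate $G$.

Suppose that $\eta_d$ has a pole of order $j\geq 1$ along $D$. Choose a general point $y\in D$ and a local equation $z$ for $D$.
Then $z^j\eta_d$ is regular at $y$, with some non-zero value $v\in(\lieg/\liep_y)^{[e]}$.
The lines through $y$ are parameterized by the stabilizer of $y$, which is irreducible. Those not contained in $D$ form a non-empty open set.
By Proposition \ref{detection}, the same is true of the lines $C$ for which $v$ has non-zero image in $(\lieg/\lieq_C)^{[e]}$.
Pick a line with both properties. By Step 2, the image of $\eta_d$ under \eqref{twisted quotient} is constant.
Hence the image of $z^j\eta_d$ vanishes at $y$, contradiction. So $\eta_d$ has no pole, and extends because $Y$ is normal.

\medskip\noindent
\textbf{Step 4:} \emph{Conclusion.}
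The non-zero $\eta_d$ have distinct degrees, and so are linearly independent. By Step 3 they lie in the finite-dimensional vector space $H^0(Y,\shE)$.
Thus $\eta'=\sum\eta_d$ is a finite sum, and a global section of $\shE$. The sections $\eta$ and $u^*(\eta')$ have the same expansion at $x_0$.
Since $X$ is integral, they coincide.
\qed

\medskip
\emph{Proof of Theorem \ref{rigidity}.}
According to Lauritzen, Raben-Pedersen and Thomsen \cite{Lauritzen; Raben-Pedersen; Thomsen 2006}, Schubert varieties, and in particular flag varieties,
are globally $F$-regular. So Lemma \ref{injectivity} gives the hypothesis of Proposition \ref{rigidity criterion} for $i=1$.
The hypothesis for $i=0$ is Proposition \ref{single-valued}.
\qed

%===========================================================
\section{The classification}
\label{Classification}

We now allow flag varieties of arbitrary Picard number.

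\begin{theorem}
\label{classification}
For a flag variety $Y$, the following are equivalent:
\begin{enumerate}
\item $Y$ is an image of an abelian variety.
\item $Y$ is a separable image of an abelian variety.
\item $Y$ is a product in which each factor is a projective space or, if $p=2$, a smooth quadric of odd dimension.
\end{enumerate}
\end{theorem}

We first reduce to Picard number one:

\begin{lemma}
\label{picard number one}
Suppose $G$ is almost simple, and the flag variety $G/P$ is an image of an abelian variety. Then the parabolic subgroup $P$ is maximal.
\end{lemma}

\proof
Otherwise $P$ lies in two maximal parabolic subgroups $P_1\neq P_2$, corresponding to simple roots $\beta_1\neq\beta_2$.
Enlarging $P$, we may assume $P=P_1\cap P_2$. By Lemma \ref{finite factorization} there is a finite surjection $u:A\ra G/P$ from an abelian variety,
and there are abelian subvarieties $N_i\subset A$ such that the compositions $A\ra G/P_i$ factor over finite surjections $A/N_i\ra G/P_i$.
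In particular $\dim(N_i)=\dim(P_i/P)$. Each coset of $N_i$ is mapped by $u$ into a fiber of $G/P\ra G/P_i$.
These fibers are irreducible, of the same dimension as $N_i$, so the coset maps onto the fiber.

It follows that $Z=u(N_1+N_2)$ is a union of fibers, for both projections. Its preimage in $G$ is stable under right multiplication by $P_1$ and $P_2$,
which generate $G$. Hence $Z=G/P$, and
$$
\dim(G/P)\leq\dim(P_1/P)+\dim(P_2/P).
$$
The left side counts the positive roots involving at least one of $\beta_1,\beta_2$, and the right side counts those involving exactly one of them.
The highest root involves both, contradiction.
\qed

\medskip
\emph{Proof of Theorem \ref{classification}.}
Suppose (iii) holds. Each projective space is a separable image of an abelian variety, via a general linear projection,
and for the quadrics this is Theorem \ref{counterexample}. Taking products we obtain (ii), which obviously implies (i).

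Now suppose (i) holds. Write $Y=\prod G_i/P_i$ with almost simple groups $G_i$. Each factor is an image of an abelian variety,
so we may assume that there is only one. By Lemma \ref{picard number one} it has Picard number one, and we have to show that it is flexible.
Suppose this is not the case. Using Lemma \ref{finite factorization}, choose a finite surjection $u:A\ra Y$ from an abelian variety.
Theorem \ref{rigidity} applies to
$$
f:A\times A\lra Y,\quad(x,s)\longmapsto u(x+s),
$$
and shows that $u(x)=u(x')$ implies $u(x+s)=u(x'+s)$ for all $s\in A$.
Let $H\subset A(k)$ be the finite group of translations under which $u$ is invariant. We have just seen that the fibers of $u$ on points are
the cosets of $H$. So the induced finite morphism $A/H\ra Y$ is bijective.
The reduced preimage of a line is then an irreducible curve that is purely inseparable over $\PP^1$, and thus has geometric genus zero.
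But the abelian variety $A/H$ contains no rational curves, contradiction.
\qed

\medskip
In positive characteristic there are further homogeneous varieties, with non-reduced stabilizers.
Including these, the result can be stated without reference to the prime two:

\begin{corollary}
\label{homogeneous varieties}
Let $Y$ be a projective variety of positive dimension on which a semisimple group $G$ acts transitively.
Then $Y$ is an image of an abelian variety if and only if there is a finite bijective morphism $\PP^{n_1}\times\ldots\times\PP^{n_r}\ra Y$.
\end{corollary}

\proof
The condition is clearly sufficient. For the converse, let $P$ be the reduction of the stabilizer of a point.
Then $Y'=G/P$ is a flag variety, and $Y'\ra Y$ is finite and bijective, hence purely inseparable.
Since $Y$ is normal, some iterated relative Frobenius map of $Y'$ factors over $Y$. Flag varieties are defined over $\FF_p$, so this gives a surjection $Y\ra Y'$.
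If $Y$ is an image of an abelian variety, the same therefore holds for $Y'$. By Theorem \ref{classification}, the latter is a product of flexible flag varieties.
For the quadrics among the factors we use the finite bijective morphism \eqref{classical map}.
\qed

%===========================================================

\begin{thebibliography}{ccccc}

\bibitem{Bhatt 2012}
B.\ Bhatt:
Derived splinters in positive characteristic.
Compos.\ Math.\ 148 (2012), 1757--1786.

\bibitem{Bourbaki 1968}
N.\ Bourbaki:
Groupes et alg\`ebres de Lie. Chapitres 4, 5 et 6.
Hermann, Paris, 1968.

\bibitem{Debarre 1989}
O.\ Debarre:
Images lisses d'une vari\'et\'e ab\'elienne simple.
C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ 309 (1989), 119--122.

\bibitem{Demailly; Hwang; Peternell 2008}
J.-P.\ Demailly, J.-M.\ Hwang, T.\ Peternell:
Compact manifolds covered by a torus.
J.\ Geom.\ Anal.\ 18 (2008), 324--340.

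\bibitem{Demazure 1977}
M.\ Demazure:
Automorphismes et d\'eformations des vari\'et\'es de Borel.
Invent.\ Math.\ 39 (1977), 179--186.

\bibitem{SGA 1}
A.\ Grothendieck:
Rev\^etements \'etales et groupe fondamental (SGA 1).
Springer, Berlin, 1971.

\bibitem{Hwang; Mok 2001a}
J.-M.\ Hwang, N.\ Mok:
Projective manifolds dominated by abelian varieties.
Math.\ Z.\ 238 (2001), 89--100.

\bibitem{Hwang; Mok 2001b}
J.-M.\ Hwang, N.\ Mok:
Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1.
J.\ Math.\ Pures Appl.\ 80 (2001), 563--575.

\bibitem{Kawakami; Totaro 2025}
T.\ Kawakami, B.\ Totaro:
Endomorphisms of varieties and Bott vanishing.
J.\ Algebraic Geom.\ 34 (2025), 381--405.

\bibitem{Kollar 1996}
J.\ Koll\'ar:
Rational curves on algebraic varieties.
Springer, Berlin, 1996.

\bibitem{Lauritzen; Raben-Pedersen; Thomsen 2006}
N.\ Lauritzen, U.\ Raben-Pedersen, J.\ Thomsen:
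Global $F$-regularity of Schubert varieties with applications to $\mathscr{D}$-modules.
J.\ Amer.\ Math.\ Soc.\ 19 (2006), 345--355.

\bibitem{Lazarsfeld 1984}
R.\ Lazarsfeld:
Some applications of the theory of positive vector bundles.
In: S.\ Greco, R.\ Strano (eds.), Complete intersections, pp.\ 29--61.
Springer, Berlin, 1984.

\bibitem{Mumford 1970}
D.\ Mumford:
Abelian varieties.
Oxford University Press, London, 1970.

\bibitem{Oda 1969}
T.\ Oda:
The first de Rham cohomology group and Dieudonn\'e modules.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 2 (1969), 63--135.

\bibitem{Tate 1971}
J.\ Tate:
Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.\ Honda).
S\'eminaire Bourbaki 1968/69, Exp.\ 352, pp.\ 95--110.
Springer, Berlin, 1971.

\end{thebibliography}
\end{document}
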